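# A short proof of Roy's small value estimate for the multiplicative group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Roy's generalization of Gel'fond's criterion to polynomials that are small on many points of a subgroup of $\mathbb C^\times$. We follow individual roots instead of estimating greatest common divisors. The only transcendence result used is the classical criterion in one variable. The proof also improves the exponent in every rank.

## 1. Introduction

For non-zero $P\in\mathbb Z[T]$, put $P^{[j]}=P^{(j)}/j!$, and let $H(P)$ be the largest absolute value of its coefficients divided by their gcd. Write $\xi^{\mathbf i}=\xi_1^{i_1}\cdots\xi_m^{i_m}$.

**Theorem.** *Let $m\ge1$, and let $\xi_1,\dots,\xi_m\in\mathbb C^\times$ be multiplicatively independent numbers that generate a field of transcendence degree one over $\mathbb Q$. Suppose that*
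$$
\sigma,\tau\ge0,\qquad \frac{5m+1}{m+5}\sigma+\tau<1,\qquad \beta\ge1+\sigma,\qquad \nu>1+\beta-\frac{3m}{m+5}\sigma-\tau .
$$
*Then, for infinitely many positive integers $n$, there is no non-zero $P\in\mathbb Z[T]$ with $\deg P\le n$, $H(P)\le\exp(n^\beta)$ and*
$$
|P^{[j]}(\xi^{\mathbf i})|<\exp(-n^\nu)\qquad(0\le i_1,\dots,i_m\le n^\sigma,\ \ 0\le j<n^\tau).\tag{1}
$$

**Previous results.** The case $\sigma=\tau=0$ is Gel'fond's criterion, in the form due to Brownawell [1] and Waldschmidt [5]. The case $\sigma=0$ is due to Laurent and Roy [2]. Roy [3, Theorem 1.1], building on [4], proved the statement with the coefficient $\frac{3m}{m+5}$ replaced by $\frac{3m-1}{m+5}$ for $m\ge2$, and by $\frac5{11}$ for $m=1$. I know of no other proof of his theorem, although I could not search the literature. The later small value estimates that I know, by Roy and by Nguyen and Roy, concern $\mathbb G_a\times\mathbb G_m$.

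**What is new.** The main contribution is the simpler proof, which is compared with the original in Section 4. Since $\frac{3m}{m+5}>\frac{3m-1}{m+5}$ and $\frac12>\frac5{11}$, the Theorem contains all of Roy's main theorem, and is stronger whenever $\sigma>0$.

**The idea.** A single Liouville inequality shows that, for most $\mathbf i$, one root $\gamma_{\mathbf i}$ accounts for much of the smallness of $P$ near $\xi^{\mathbf i}$. The same inequality shows that $\gamma_{a\mathbf i}=\gamma_{\mathbf i}^a$ for most $\mathbf i$ when $a$ is small, and hence also when $a$ is a product of a few small primes. So some root $\gamma$ has many powers among the roots of $P$. This makes its degree and height too small for Gel'fond's criterion.

**Credit.** Playing $P(T)$ against $P(T^a)$, and using the growth of heights under powers, are Roy's ideas. Step 3 adapts ideas from [3, §§4–5]. The product in Lemma 2 is a semi-resultant in the sense of Chudnovsky. Statements like Lemma 3 are familiar from work on Lehmer's problem, such as Dobrowolski's.

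## 2. Tools

We number the $\xi_k$ so that $\xi_1$ is transcendental. For a polynomial $R$, let $\|R\|$ be the sum of the absolute values of its coefficients. Put
$$\lambda(z)=\max(0,-\log|z|),\qquad\lambda(0)=\infty .$$
Besides Gauss's lemma, Jensen's formula and Bézout's theorem for plane curves, we use the following classical facts.

* **Heights.** For non-zero $S=c\prod(T-\alpha_i)\in\mathbb Z[T]$, put $h(S)=\log\big(|c|\prod\max(1,|\alpha_i|)\big)$. This is non-negative and additive on products, and $h(S)\le\log\|S\|\le h(S)+\deg S$. If $S$ is the minimal polynomial of $\gamma$ over $\mathbb Z$, then $h(S)/\deg S$ is the Weil height of $\gamma$. It is positive unless $\gamma$ is $0$ or a root of unity. For $a\ge1$, the Weil height of $\gamma^a$ is $a$ times that of $\gamma$.
* **Arithmetic functions.** The number of divisors of $q$ and the ratio $q/\phi(q)$ are both $q^{o(1)}$, and $q\le2\phi(q)^2$. There are $\gg x/\log x$ primes up to $x\ge2$.
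* **Gel'fond's criterion** [1, 5]. Let $0<\kappa_1\le\kappa_2$ and $\kappa>\kappa_1+\kappa_2$. Since $\xi_1$ is transcendental, there are infinitely many $n$ such that every non-zero $S\in\mathbb Z[T]$ with $\deg S\le n^{\kappa_1}$ and $\log\|S\|\le n^{\kappa_2}$ satisfies $|S(\xi_1)|\ge\exp(-n^\kappa)$.

We first extend the criterion to several variables by the usual norm argument.

**Lemma 1.** *Let $\kappa_1,\kappa_2,\kappa$ be as above. For infinitely many $n$, the following holds. If $0<\theta\le1$ and $R\in\mathbb Z[T_1,\dots,T_m]$ satisfies $\deg R\le\theta n^{\kappa_1}$, $\log\|R\|\le\theta n^{\kappa_2}$ and $R(\xi)\ne0$, then $|R(\xi)|\ge\exp(-2\theta n^\kappa)$.*

*Proof.* It suffices to prove the lower bound $\exp(-n^\kappa)$ when $\theta=1$, since we can then apply it to $R^{\lfloor1/\theta\rfloor}$.

Fix a basis of $\mathbb Q(\xi_1,\dots,\xi_m)$ over $\mathbb Q(\xi_1)$. Fix a non-zero $\Delta\in\mathbb Z[\xi_1]$ such that multiplication by each $\Delta\xi_k$ has a matrix over $\mathbb Z[\xi_1]$. Consider the matrix of multiplication by $\eta=\Delta^{\deg R}R(\xi)\neq0$. Its entries, and hence its non-zero determinant $S(\xi_1)$, are integer polynomials in $\xi_1$ of degree $O(n^{\kappa_1})$ and norm at most $\exp O(n^{\kappa_2})$. One eigenvalue is $\eta$, and the others have modulus at most $\exp O(n^{\kappa_2})$. Thus
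$$|S(\xi_1)|\le|R(\xi)|\exp O(n^{\kappa_2}).$$
Now apply the criterion with exponents $\kappa_1+\delta$, $\kappa_2+\delta$, $\kappa-\delta$ for a small $\delta>0$. ∎

**Lemma 2.** *Let $P=c\prod_{i=1}^s(T-\alpha_i)\in\mathbb Z[T]$ be non-zero, and let $a\ge1$ be an integer. Then*
$$
\sum_{(i,k):\ \alpha_i^a\ne\alpha_k}\lambda(\alpha_i^a-\alpha_k)\le(a+1)s\,h(P)+s^2\log2 .
$$

*Proof.* Let $\Sigma$ be this sum, and let $\Pi=c^{(a+1)s}\prod(\alpha_i^a-\alpha_k)$, with the product over the same pairs. Then $\Pi$ is non-zero, and it is rational by Galois invariance. For each $p$-adic absolute value on $\overline{\mathbb Q}$, Gauss's lemma gives
$$|\Pi|_p\le\Big(|c|_p\prod_i\max(1,|\alpha_i|_p)\Big)^{(a+1)s}\le1 .$$
So $\Pi$ is an integer. On the other hand,
$$|\alpha_i^a-\alpha_k|\le2\max(1,|\alpha_i|)^a\max(1,|\alpha_k|)\,e^{-\lambda(\alpha_i^a-\alpha_k)} .$$
Hence $1\le|\Pi|\le2^{s^2}e^{(a+1)s\,h(P)-\Sigma}$. ∎

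**Lemma 3.** *Let $\gamma\ne0$ be algebraic of degree $d$. There is a positive integer $Q\le2d^3$ such that $\gamma^a$ has degree $d$ for every $a\ge1$ prime to $Q$.*

*Proof.* Let $C$ be the set of conjugates $\gamma'$ of $\gamma$ such that $\gamma'/\gamma$ is a root of unity. The product of its elements is $\zeta\gamma^{|C|}$, where $\zeta$ is a root of unity, say of order $r$.

An automorphism of $\overline{\mathbb Q}$ that maps $\gamma$ into $C$ permutes $C$, so it fixes this product. In particular $\zeta\in\mathbb Q(\gamma)$, whence $r\le2d^2$. With $Q=r|C|$, every such automorphism fixes $\gamma^Q$. So $\gamma'^Q=\gamma^Q$ for all $\gamma'\in C$.

Now let $a$ be prime to $Q$. A conjugate $\gamma'$ with $\gamma'^a=\gamma^a$ lies in $C$, so also $\gamma'^Q=\gamma^Q$, and therefore $\gamma'=\gamma$. Thus $\mathbb Q(\gamma^a)=\mathbb Q(\gamma)$. ∎

## 3. Proof of the Theorem

If $\sigma=0$, the conditions on the exponents do not involve $m$. In that case we discard $\xi_2,\dots,\xi_m$ and assume $m=1$.

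Put $\rho=\sigma/(m+5)$, and define $\varepsilon>0$ by $\nu=1+\beta-3m\rho-\tau+3\varepsilon$. Set
$$
L=n^{3\rho},\qquad M=n^{(m+2)\rho},\qquad N=LM=n^\sigma,\qquad V=n^\nu,\qquad U=n^{\nu-\tau},
$$
$$
D=n^{1-\tau+\varepsilon}L/M,\qquad B=n^{\beta-\tau+\varepsilon}/M^2 .
$$
These definitions give
$$
U=n^\varepsilon LDB,\qquad n^{1+\beta}U=n^{-3\varepsilon}L^mV^2.\tag{2}
$$
The hypotheses $(5m+1)\rho+\tau<1$ and $\beta\ge1+\sigma$ give
$$
n^\varepsilon L^{m-1}N\le D\le B,\qquad nN\le n^\beta\le n^{-3\varepsilon}V.\tag{3}
$$
By Lemma 1, there are infinitely many $n$ such that, for all $0<\theta\le1$ and $R\in\mathbb Z[T_1,\dots,T_m]$,
$$
\deg R\le\theta D,\quad\log\|R\|\le\theta B,\quad R(\xi)\ne0\quad\Longrightarrow\quad|R(\xi)|\ge e^{-2\theta U/L}.\tag{G}
$$

Take a sufficiently large such $n$, and suppose that a polynomial $P$ as in the Theorem exists. We derive a contradiction. All asymptotic notation refers to $n\to\infty$, and is uniform in everything except the $\xi_k$ and $\beta,\sigma,\tau,\nu$.

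After dividing $P$ by its content, we have $h(P)\le\log\|P\|\le2n^\beta$. Put
$$I=\{0,\dots,\lfloor N\rfloor\}^m,\qquad J=\{1,\dots,\lfloor L\rfloor\}^m .$$
Thus $bJ\subseteq I$ for all integers $1\le b\le M$.

### Step 1. Weights on the roots

The letters $\alpha,\alpha'$ range over the distinct roots of $P$, and $\mu(\alpha)$ is the multiplicity of $\alpha$. For $\mathbf i\in I$, define
$$
\ell(z)=\min(U,\lambda(z)),\qquad w_{\mathbf i}(\alpha)=\mu(\alpha)\,\ell(\xi^{\mathbf i}-\alpha).
$$
We need two estimates:
$$
\sum_\alpha w_{\mathbf i}(\alpha)\ge V/2\qquad(\mathbf i\in I),\tag{4}
$$
$$
\sum_{\mathbf j\in J}\ell(\xi^{b\mathbf j}-z)\le2U\qquad(z\in\mathbb C,\ 1\le b\le M).\tag{5}
$$

To prove (4), put $x=\xi^{\mathbf i}$. By (3),
$$\sum_j|P^{[j]}(x)|\le\|P\|(1+|x|)^n\le e^{O(n^\beta)}.$$
Expand $P(x+z)$ in powers of $z$ on the circle $|z|=e^{-U}$. Using (1) for $j<n^\tau$, and $|z|^j\le e^{-V}$ for $j\ge n^\tau$, we get
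$$|P(x+z)|\le e^{-V+O(n^\beta)}\le e^{-V/2}.$$
The leading coefficient of $P$ has modulus at least $1$, so Jensen's formula gives
$$\sum_\alpha\mu(\alpha)\log\max(e^{-U},|x-\alpha|)\le-V/2 .$$
This implies (4).

To prove (5), take distinct $\mathbf i,\mathbf i'\in I$. Apply (G) to $T^{\mathbf i}-T^{\mathbf i'}$ with $\theta=mN/D\le mn^{-\varepsilon}L^{1-m}$. Since $U/L^m\to\infty$ by (2) and (3), this gives
$$|\xi^{\mathbf i}-\xi^{\mathbf i'}|\ge2e^{-U/L^m}.$$
So at most one term in (5) exceeds $U/L^m$, and that term is at most $U$. As $|J|\le L^m$, (5) follows.

### Step 2. Dominant roots are compatible with powers

Call $\mathbf i\in I$ *sharp* if some root $\alpha$ has $w_{\mathbf i}(\alpha)\ge V/4$. In that case choose one such root and call it $\gamma_{\mathbf i}$. Since $\mu(\gamma_{\mathbf i})\deg\gamma_{\mathbf i}\le n$, we have
$$
\tfrac14n^{\nu-1}\deg\gamma_{\mathbf i}\le\ell(\xi^{\mathbf i}-\gamma_{\mathbf i})\le U.\tag{6}
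$$
Moreover $|\xi^{\mathbf i}|\ge e^{-O(N)}$, and $n^{\nu-1}\ge n^{3\varepsilon}N$ by (3). We can therefore write
$$
\gamma_{\mathbf i}=\xi^{\mathbf i}e^{z_{\mathbf i}}\quad\text{with}\quad|z_{\mathbf i}|\le\exp\big(-\tfrac15n^{\nu-1}\deg\gamma_{\mathbf i}\big)\le\exp(-n^\varepsilon).\tag{7}
$$
In particular $\gamma_{\mathbf i}\ne0$. The next claim is the heart of the proof.

**Claim A.** *Let $a,b$ be positive integers with $ab\le M$. For all but $O(an^{-3\varepsilon}L^m)$ points $\mathbf j\in J$, both $b\mathbf j$ and $ab\mathbf j$ are sharp, and $\gamma_{ab\mathbf j}=\gamma_{b\mathbf j}^{\,a}$.*

*Proof.* Put
$$E_{a,b}(\mathbf j)=\sum_{\alpha^a\ne\alpha'}w_{b\mathbf j}(\alpha)\,w_{ab\mathbf j}(\alpha').$$
Fix a pair of roots with $\alpha^a\ne\alpha'$. Write $x=\xi^{b\mathbf j}$, $u=\ell(x-\alpha)$ and $u'=\ell(x^a-\alpha')$. If $u,u'>0$, then, since $|x|+1\le e^{O(bL)}$,
$$|\alpha^a-\alpha'|\le a(|x|+1)^{a-1}e^{-u}+e^{-u'}\le e^{O(N)-\min(u,u')}.$$
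Hence in all cases
$$uu'\le(u+u')\min(u,u')\le(u+u')\big(\lambda(\alpha^a-\alpha')+O(N)\big).$$
By (5), the sum of $u+u'$ over $\mathbf j\in J$ is at most $4U$. Multiply by $\mu(\alpha)\mu(\alpha')$ and sum over the pairs. Lemma 2, together with (2) and (3), gives
$$
\sum_{\mathbf j\in J}E_{a,b}(\mathbf j)\ll U(an^{1+\beta}+n^2N)\ll an^{-3\varepsilon}L^mV^2.\tag{8}
$$

A point $\mathbf j$ can be exceptional in three ways.

* If $b\mathbf j$ is not sharp, then (4) gives $\sum_{\alpha'\ne\alpha}w_{b\mathbf j}(\alpha')\ge V/4$ for each $\alpha$. So $E_{1,b}(\mathbf j)\ge V^2/8$.
* If $ab\mathbf j$ is not sharp, then likewise $E_{1,ab}(\mathbf j)\ge V^2/8$.
* If both are sharp but $\gamma_{b\mathbf j}^{\,a}\ne\gamma_{ab\mathbf j}$, then this pair of roots alone gives $E_{a,b}(\mathbf j)\ge V^2/16$.

The claim follows from (8), applied to $(1,b)$, $(1,ab)$ and $(a,b)$. ∎

### Step 3. Avoiding roots of unity

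Let $Z$ be the set of sharp $\mathbf j\in J$ for which $\gamma_{\mathbf j}$ is a root of unity. These roots of unity have degree at most $n$, hence order at most $2n^2$.

**Claim B.** *If $\sigma>0$, then $|J\setminus Z|\ge|J|/(m+2)$.*

*Proof.* Suppose not. We show that $(\xi_1,\dots,\xi_m)$ is too close to a torsion point.

Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $\mathbb Z^m$. Since $(m+1)|J\setminus Z|+mL^{m-1}<|J|$, there is a point $\mathbf j$ with $\mathbf j,\mathbf j+\mathbf e_1,\dots,\mathbf j+\mathbf e_m\in Z$. Put
$$y_k=z_{\mathbf j+\mathbf e_k}-z_{\mathbf j},\qquad\zeta_k=\gamma_{\mathbf j+\mathbf e_k}/\gamma_{\mathbf j}=\xi_ke^{y_k}.$$
The $\zeta_k$ generate a cyclic group of order $q\le n^{O(1)}$.

For each $\mathbf i\in Z$, the number $\gamma_{\mathbf i}/\zeta^{\mathbf i}=\exp(z_{\mathbf i}-\mathbf i\cdot\mathbf y)$ is a root of unity of order at most $n^{O(1)}$. By (7), $|z_{\mathbf i}-\mathbf i\cdot\mathbf y|\ll L\exp(-n^\varepsilon)$. This forces
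$$z_{\mathbf i}=\mathbf i\cdot\mathbf y,\qquad\gamma_{\mathbf i}=\zeta^{\mathbf i}\qquad(\mathbf i\in Z).$$

In particular, the order of $\gamma_{\mathbf i}$ is one of the $n^{o(1)}$ divisors of $q$. So it takes the same value $r$ on at least $L^mn^{-o(1)}$ points of $Z$. For each $k$, some line parallel to $\mathbf e_k$ contains at least $Ln^{-o(1)}$ of these points. As $L$ is a positive power of $n$, two of them differ by $s_k\mathbf e_k$ with $1\le s_k\le n^{o(1)}$. Comparing these two points and using (7), we get
$$\zeta_k^{rs_k}=1,\qquad|s_ky_k|\le2\exp\big(-\tfrac15n^{\nu-1}\phi(r)\big).$$
Thus $q\le rs_1\cdots s_m\le\phi(r)n^{o(1)}$. Also $\phi(r)\le4n^{1-\tau}$ by (6). Therefore
$$
q\le n^{1-\tau+\varepsilon},\qquad|y_k|\le\exp(-qn^{\nu-1-\varepsilon/2})\quad(1\le k\le m).\tag{9}
$$
Recall that $\nu-1\ge3\varepsilon$.

*Case $m=1$.* Here $L=M$, so $D=n^{1-\tau+\varepsilon}\ge q$. Applying (G) to $T^q-1$ with $\theta=q/D$ gives
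$$\exp(-2qn^{\nu-1-\varepsilon})\le|\xi_1^q-1|=|e^{-qy_1}-1|\le2q|y_1|,$$
which contradicts (9).

*Case $m\ge2$.* Fix, independently of $n$, an irreducible $F\in\mathbb Z[X,Y]$ with $F(\xi_1,\xi_2)=0$. The algebraic integer $F(\zeta_1,\zeta_2)$ has modulus $O(|y_1|+|y_2|)$. It has at most $q$ conjugates, each of modulus at most $\|F\|$. By (9) its norm has modulus less than $1$, so $F(\zeta_1,\zeta_2)=0$.

Let $q'$ be the order of the group generated by $\zeta_1,\zeta_2$. The box principle gives integers $(v_1,v_2)\ne(0,0)$ with $|v_1|,|v_2|\le\sqrt{q'}$ and $\zeta_1^{v_1}\zeta_2^{v_2}=1$. By multiplicative independence, the numerator of $X^{v_1}Y^{v_2}-1$ does not vanish at $(\xi_1,\xi_2)$, so it is prime to $F$. Both polynomials vanish at the $\phi(q')$ conjugates of $(\zeta_1,\zeta_2)$. Bézout's theorem gives
$$\phi(q')\le2\sqrt{q'}\deg F,$$
so $q'=O(1)$. Thus $\zeta_1$ lies in a fixed finite set of roots of unity. This is impossible, because $|\xi_1-\zeta_1|=o(1)$ and $\xi_1$ is not a root of unity. ∎

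### Step 4. A root with many powers among the roots

**Claim C.** *There are a sharp $\mathbf j\in J$ with $\xi^{\mathbf j}$ transcendental, and a set $A$ of at least $Mn^{-o(1)}$ integers in $[1,M]$, such that $\gamma=\gamma_{\mathbf j}$ has the following properties.*

1. *For each $a\in A$, the point $a\mathbf j$ is sharp and $\gamma_{a\mathbf j}=\gamma^a$.*
2. *The numbers $\gamma^a$ with $a\in A$ have the same degree as $\gamma$ and are pairwise non-conjugate.*

*Proof.* If $\sigma=0$, then $m=L=M=1$ and $J=\{1\}$. By Claim A the point $1$ is sharp, and we take $A=\{1\}$.

Let $\sigma>0$. Fix an integer $g\ge1$, independent of $n$, with $M^{1/g}\le n^\varepsilon$. Let $t$ be the number of primes up to $M^{1/g}$, and let $A_0$ be the set of products of $g$ distinct such primes. Then
$$|A_0|=\binom tg\gg M/(\log n)^g.$$

For $a=p_1\cdots p_g\in A_0$, apply Claim A to each of the $g$ pairs $(p_s,\ p_1\cdots p_{s-1})$ and chain the resulting equalities. For all but $O(n^{-2\varepsilon}|J|)$ points $\mathbf j\in J$, we find that
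$$
\mathbf j\text{ and }a\mathbf j\text{ are sharp, and }\gamma_{a\mathbf j}=\gamma_{\mathbf j}^{\,a}.\tag{10}
$$
By averaging, all but $o(|J|)$ points $\mathbf j$ satisfy (10) for at least half of the $a\in A_0$. Also, $\xi^{\mathbf j}$ is algebraic for at most one $\mathbf j$ on each line parallel to $\mathbf e_1$, hence for $o(|J|)$ points in all. By Claim B, we can therefore choose $\mathbf j\in J\setminus Z$ such that $\xi^{\mathbf j}$ is transcendental and (10) holds for at least half of the $a\in A_0$.

Let $Q\le2n^3$ be given by Lemma 3 for $\gamma=\gamma_{\mathbf j}$. It has $O(\log n)$ prime factors, and each divides at most a proportion $g/t$ of the elements of $A_0$. So the set $A$ of those $a\in A_0$ that satisfy (10) and are prime to $Q$ has at least $|A_0|/3$ elements.

For $a\in A$, the numbers $\gamma^a$ have the same degree as $\gamma$. Since $\gamma$ is neither $0$ nor a root of unity, they have distinct Weil heights, so they are pairwise non-conjugate. ∎

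### Step 5. The contradiction

Take $\mathbf j$, $\gamma$ and $A$ from Claim C. Let $S$ be the minimal polynomial of $\gamma$ over $\mathbb Z$, and put
$$d=\deg S,\qquad x=\xi^{\mathbf j},\qquad u=\ell(x-\gamma).$$
By (6), we have $N=o(u)$ and $u\le U$. For $a\in A$, (7) gives
$$
\left|\frac{x^a-\gamma^a}{x-\gamma}\right|=|x|^{a-1}\left|\sum_{k=0}^{a-1}e^{kz_{\mathbf j}}\right|\ge e^{-O(N)}.
$$
So $\ell(x^a-\gamma^a)\le u+O(N)\le2u$. Since $w_{a\mathbf j}(\gamma^a)\ge V/4$, it follows that $\mu(\gamma^a)\ge V/(8u)$.

The minimal polynomials $S_a$ of the $\gamma^a$ are distinct, with $\deg S_a=d$ and $h(S_a)=a\,h(S)$. Each divides $P$ at least $V/(8u)$ times. Comparing degrees and heights, and using $\sum_{a\in A}a\ge|A|^2/2$, we get
$$
\frac V{8u}\,|A|\,d\le n,\qquad\frac V{8u}\cdot\frac{|A|^2}2\,h(S)\le2n^\beta .
$$
Since $V=n^\tau U$ and $|A|\ge Mn^{-o(1)}$, the definitions of $D$ and $B$ now give
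$$
Ld=o(uD/U),\qquad h(S)=o(uB/U).\tag{11}
$$

The polynomial $R=S(T_1^{j_1}\cdots T_m^{j_m})$ satisfies $\deg R\le mLd$ and $\log\|R\|\le h(S)+d$. Also $R(\xi)=S(x)\ne0$, because $x$ is transcendental. By (11) and $D\le B$, we may apply (G) with $\theta=u/(4U)$. This gives
$$|S(x)|\ge e^{-u/2}.$$
On the other hand, $S(\gamma)=0$ and $|x-\gamma|\le e^{-u}$. Using (11) and $D\le B\le U$, we get
$$
|S(x)|\le e^{-u}\,d\,\|S\|\,(|x|+1)^d\le e^{-u+O(h(S)+Ld)}=e^{-u+o(u)}.
$$
These two bounds are incompatible for large $n$. So $P$ does not exist for any sufficiently large $n$ satisfying (G), and the Theorem is proved. ∎

## 4. Comparison with the original proof

No result of [2], [3] or [4] is used above. The table shows what replaces each part of the original argument.

| Ingredient of [3] | Here |
|---|---|
| Many-point resultant estimate imported from [4], linearization, and derivative estimates (§§2–3) | Jensen's formula, Lemma 2 and Claim A |
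| Lower bounds for cyclotomic factors, with counting lemmas (§§4, 5, 9 and the appendix) | Claim B |
| Combinatorial partition theorem and gcd estimates (§§6–7) | Lemma 3 and one comparison of degrees and heights |
| Zarankiewicz-type bound and a second transcendence criterion for $m=1$ (§§10–11) | Chaining Claim A along prime factors |
| Appeal to [2] for $\sigma=0$ | The same proof with $A=\{1\}$ |

The main saving comes from Claim A. It concentrates the smallness of $P$ on one algebraic number, so the degree and height of a whole gcd never need to be bounded.

## References

1. W. D. Brownawell, *Sequences of Diophantine approximations*, J. Number Theory **6** (1974), 11–21.
2. M. Laurent and D. Roy, *Criteria of algebraic independence with multiplicities and interpolation determinants*, Trans. Amer. Math. Soc. **351** (1999), 1845–1870.
3. D. Roy, *Small value estimates for the multiplicative group*, Acta Arith. **135** (2008), 357–393; posted on arXiv in January 2013.
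4. D. Roy, *Small value estimates for the additive group*, Int. J. Number Theory **6** (2010), 919–956.
5. M. Waldschmidt, *Solution du huitième problème de Schneider*, J. Number Theory **5** (1973), 191–202.
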